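# The Grothendieck construction for arbitrary categorical patterns over (∞,2)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa proved a Grothendieck construction for diagrams of 𝔓-fibered objects, where 𝔓 is a commutative categorical pattern on an ∞-category. We prove it for every categorical pattern on every simplicial set, over any (∞,2)-categorical base, as an enriched Quillen equivalence. We extend it to partially lax transformations and to patterns that vary over the base. Over (∞,2)-categorical bases, the evident generalization using Lurie's product of patterns is false, and we construct the model structure that replaces it.

## 1. Introduction

A *categorical pattern* $\mathfrak P$ on a simplicial set $D$ consists of a set $M$ of marked edges, a set of thin triangles, and a set of cones $p_\alpha:K_\alpha^\triangleleft\to D$ [HA, Appendix B]. Degenerate edges are marked, degenerate triangles are thin, and the cones have marked edges and thin triangles.

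Lurie constructs a model structure $\mathsf M(\mathfrak P)$ on marked simplicial sets over $(D,M)$. It is enriched in the category $\mathsf V$ of marked simplicial sets. Its fibrant objects, called *$\mathfrak P$-fibered*, form an (∞,2)-category $\mathbf{Fib}(\mathfrak P)$.

### Previous results

The pattern $\mathfrak P$ is *commutative* if $D$ is an ∞-category, all equivalences are marked, and all triangles are thin. For such $\mathfrak P$ and a simplicial set $S$, Arakawa [A] proves an equivalence of (∞,1)-categories
$$\mathfrak P\text{-Bund}(S)\simeq \operatorname{Fun}(S,\mathfrak P\text{-Fib}).$$
It comes from a Quillen equivalence with $\mathsf M(S\times\mathfrak P)$. To my knowledge, this is the most general previous theorem for diagrams of $\mathfrak P$-fibered objects.

More is known for particular targets.

- Lurie [L] straightens diagrams of ∞-categories over (∞,2)-categories.
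- Nguyen [Ng] straightens cocartesian fibrations over $A\times B$ in the variable $A$, when $A$ is the nerve of a category.
- Haugseng, Hebestreit, Linskens and Nuiten [HHLN] straighten lax transformations between diagrams of ∞-categories indexed by an ∞-category.
- Abellán–Stern [AS] and Nuiten [Nu] straighten diagrams of (∞,2)-categories. Abellán, Gagna and Haugseng [AGH] add partially lax transformations, and Abellán, Haugseng and Martini [AHM] describe partially lax limits and colimits of such diagrams.

General patterns cannot be treated just by slicing these results over $D$, because $\mathbf{Fib}(\mathfrak P)$ need not be a subcategory of $(\mathbf{Cat}_\infty)_{/D}$. For example, let $J$ be the nerve of the free isomorphism. The inner fibration $\{0\}\to J$ is a categorical equivalence, but it is not equivalent to $J\to J$ as an inner fibration.

### New results

A scaled simplicial set $S$ is a simplicial set with a set of thin triangles containing the degenerate ones. Every (∞,2)-category is presented by one. We regard $S$ as a pattern with all edges marked and no cones.

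Write $\mathfrak P_0$ for $\mathfrak P$ with its cones removed. Write $D_{\min}$ for the pattern on $D$ with no cones and with only degenerate marked edges and thin triangles.

**Definition.** A *$\mathfrak P$-bundle over $S$* is an $(S\times\mathfrak P_0)$-fibered object $X\to S\times D$ whose fibres $X_s\to D$ are all $\mathfrak P$-fibered.

Let $W$ be a set of edges of $S$ containing the degenerate ones. Bundles, and the maps preserving locally cocartesian edges over $W\times M$, form an (∞,2)-category $\mathbf{Bun}^W(S,\mathfrak P)$. We omit $W$ when it contains all edges.

**Theorem A.** *Let $\mathfrak P$ be any categorical pattern on any simplicial set $D$. Let $S$ be any scaled simplicial set, and let $\mathbb C$ be the locally fibrant replacement of its rigidification fixed in §2.*

1. *Marked simplicial sets over $S^\sharp\times(D,M)$ carry a combinatorial $\mathsf V$-model structure $\mathsf B(S,\mathfrak P)$. Its cofibrations are the monomorphisms and its fibrant objects are the $\mathfrak P$-bundles.*
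2. *There is a $\mathsf V$-enriched Quillen equivalence*
$$L:\operatorname{Fun}_{\mathsf V}(\mathbb C,\mathsf M(\mathfrak P))_{\rm proj}\rightleftarrows\mathsf B(S,\mathfrak P):N.$$
*Hence $\mathbf{Bun}(S,\mathfrak P)\simeq\operatorname{Fun}(S,\mathbf{Fib}(\mathfrak P))$ as (∞,2)-categories. The functor classifying $X$ sends a vertex $s$ to $X_s$ and an edge to transport along it.*
3. *If $\mathfrak P$ has no cones, or all triangles of $S$ are thin, then $\mathsf B(S,\mathfrak P)=\mathsf M(S\times\mathfrak P)$. In general the two differ, even for commutative $\mathfrak P$.*

When all triangles of $S$ are thin, this is Arakawa's theorem with every hypothesis on the pattern removed. The patterns now covered include those for inner fibrations, for locally cocartesian fibrations, and for ∞-operads that are locally cocartesian over $\mathrm{Fin}_*$.

Let $\operatorname{Fun}^W$ denote the (∞,2)-category of functors and those lax transformations whose naturality 2-cells over $W$ are invertible.

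**Theorem B.** *For all $\mathfrak P$, $S$ and $W$, there is an equivalence of (∞,2)-categories*
$$\mathbf{Bun}^W(S,\mathfrak P)\simeq\operatorname{Fun}^W(S,\mathbf{Fib}(\mathfrak P)).$$

This gives formulas for all partially lax limits and colimits in $\mathbf{Fib}(\mathfrak P)$ (Corollary 6.2).

Finally, both the pattern and its underlying simplicial set may vary. Definition 3.1 introduces a *family of patterns* $\mathfrak P_s$ on the fibres $E_s$ of a $D_{\min}$-bundle $E$, and the bundles for such a family. For $D=\Delta^0$, the $E_s$ form an arbitrary diagram of ∞-categories.

**Theorem C.** *Let $(E,\mathfrak P_\bullet)$ be a family of patterns, and let $G:S\to\mathbf{Fib}(D_{\min})$ classify $E$. Then $\mathbf{Bun}(E,\mathfrak P_\bullet)$ is equivalent to the following locally full sub-(∞,2)-category of $\operatorname{Fun}(S,\mathbf{Fib}(D_{\min}))_{/G}$.*

- *The objects are the maps $F\to G$ such that each $F(s)\to G(s)\simeq E_s$, replaced by a fibration, is $\mathfrak P_s$-fibered, and each $F(e)$ preserves the resulting marked edges.*
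- *The morphisms are those whose components preserve marked edges.*

All fibres here are built from (∞,1)-categories, so we do not subsume the theorems about (∞,2)-categorical fibres cited above.

The main idea is to compare two Grothendieck constructions. One is a coend $L$, modelled on that of Heuts and Moerdijk [HM]. The other, $U$, is a pullback of Lurie's unstraightening, as in [A]. Both commute strictly with base change in $D$, so they can be compared one simplex of $D$ at a time. The deduction of Theorem B follows the Gray product strategy of [HHLN, AGH].

## 2. Preliminaries

For an edge $b$, the triangles $\mathrm s_0b$ and $\mathrm s_1b$ have degenerate first and last edge, respectively.

Let $p:X\to B$ be an inner fibration. Its pullback $X_\rho$ along a simplex $\rho$ is an ∞-category. If $\rho$ is a triangle, call an edge $u:x\to y$ over $\rho_{01}$ *$\rho$-cocartesian* when
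$$u^*:\operatorname{Map}_{X_\rho}(y,z)\to\operatorname{Map}_{X_\rho}(x,z)$$
is an equivalence for every $z$ over the vertex $2$. Thus $u$ is locally cocartesian exactly when it is $\mathrm s_1(pu)$-cocartesian.

For a pattern without cones, the inner fibration $X$ is fibered exactly when:

- marked edges have locally cocartesian lifts with any prescribed source;
- these lifts are $\rho$-cocartesian for every thin $\rho$ with the given first edge.

The marked edges of $X$ are these lifts. Note that thin triangles whose first edge is unmarked impose no condition. The $D_{\min}$-fibered objects are all the inner fibrations over $D$.

### Results used from the literature

We write $\operatorname{Map}^\sharp$ for the simplicial mapping spaces of $\mathsf M(\mathfrak P)$.

**(P1)** [HA, B.0.20, B.1.1, B.1.6, B.2.2] The model category $\mathsf M(\mathfrak P)$ is combinatorial and simplicial, and its cofibrations are the monomorphisms. An object is fibrant exactly when it has the extension property for a set of trivial cofibrations, the *generating anodyne maps*. A cone $p_\alpha$ contributes $K_\alpha^\sharp\subset(K_\alpha^\triangleleft)^\sharp$ and the maps
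$$\partial\Delta^n\star K_\alpha\subset\Delta^n\star K_\alpha\qquad(n\geq1).\tag{1}$$
In (1) the edges of $\{n\}\star K_\alpha$ are marked, and the map to $D$ is any extension of $p_\alpha$. The other generators form a fixed list of inclusions, taken over all maps to $(D,M)$ that send prescribed triangles to thin triangles.

**(P2)** [HA, B.1.8, B.1.9, B.2.5] The product of two patterns has the product marking and scaling. Its cones are the products of a cone in one factor with a vertex in the other. The cartesian product $\mathsf M(\mathfrak P)\times\mathsf M(\mathfrak P')\to\mathsf M(\mathfrak P\times\mathfrak P')$ is a left Quillen bifunctor. The pushout product of an anodyne map and a cofibration is anodyne.

**(P3)** [HA, B.2.9] Composition with a map preserving marked edges, thin triangles and cones is left Quillen. Its right adjoint is pullback.

**(P4)** [HA, B.2.4] A map of fibered objects is a weak equivalence exactly when it is an equivalence of ∞-categories over every edge of the base.

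Fix, functorially in $S$, a weak equivalence $\phi:\mathfrak C^{\rm sc}[S]\to\mathbb C$ that is bijective on objects, where $\mathbb C$ has fibrant mapping objects. The small object argument provides one.

**(S1)** [L, Theorem 3.8.1] For any weak equivalence $\phi$, scaled straightening is a Quillen equivalence
$$\mathrm{St}:\mathsf M(S)\rightleftarrows\operatorname{Fun}_{\mathsf V}(\mathbb C,\mathsf V)_{\rm proj}:\mathrm{Un}.$$

**(S2)** [L, §3.5] Unstraightening commutes with base change: compatible maps $f:S'\to S$ and $g:\mathbb C'\to\mathbb C$ give a canonical isomorphism $f^*\mathrm{Un}(F)\cong\mathrm{Un}(Fg)$.

**(S3)** [L, §3.6] Over a point there is a natural weak equivalence $\mathrm{St}_*\to\mathrm{id}$. Its mate $\eta:K\to\mathrm{Un}_*K$ is therefore a weak equivalence for fibrant $K$.

**(S4)** [HTT, §§A.3.3–A.3.4] For a combinatorial $\mathsf V$-model category $\mathsf A$, the projective structure on $\operatorname{Fun}_{\mathsf V}(\mathbb C,\mathsf A)$ exists. It presents the (∞,2)-category of functors from $\mathbb C$ to the (∞,2)-category presented by $\mathsf A$.

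### Two lemmas

An *equivalence of inner fibrations* over $D$ is a map that is an equivalence over each edge, and hence over each simplex.

**Lemma 2.1.** *The extension property of a fibered object along a given cofibration is invariant under weak equivalence. Being $\mathfrak P$-fibered is invariant under equivalence of inner fibrations.*

*Proof.* The extension property along $j$ says that the Kan fibration $\operatorname{Map}^\sharp(j,X)$ is surjective on components. This proves the first claim.

An equivalence of inner fibrations preserves and reflects the conditions for being $\mathfrak P_0$-fibered. When these hold, it is a weak equivalence in $\mathsf M(\mathfrak P_0)$ by (P4). Now use the first claim and (P1). ∎

**Lemma 2.2.** *Let $\mathfrak Q$ be a pattern on $B$ without cones, and let $\pi:E\to B$ be $\mathfrak Q$-fibered. Let $\pi^*\mathfrak Q$ consist of the marked edges of $E$ and the triangles over thin triangles. Then $\mathsf M(\pi^*\mathfrak Q)$ is the slice model category $\mathsf M(\mathfrak Q)_{/E}$.*

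*Proof.* The cofibrations agree, so it suffices to compare fibrant objects. By (P1), $f:X\to E$ is $\pi^*\mathfrak Q$-fibered exactly when it lifts against $\mathfrak Q$-anodyne maps. Every fibration does so.

Conversely, suppose that $f$ has this lifting property, so that $X$ is fibrant. Factor $f$ as a trivial cofibration $i:X\to X'$ followed by a fibration $f'$. There are a retraction $r$ of $i$ and a homotopy $h$ from $ir$ to the identity that is constant on $X$. By (P2), the inclusion
$$\{0\}\times X'\ \cup\ (\Delta^1)^\sharp\times X\ \subset\ (\Delta^1)^\sharp\times X'$$
is anodyne. So $f'h$ lifts through $f$, extending $r$ and the constant homotopy. The end $r'$ of this lift satisfies $r'i=\mathrm{id}$ and $fr'=f'$. Thus $f$ is a retract of $f'$. ∎

## 3. Recognizing bundles

Let $\pi:E\to S\times D$ be $(S\times D_{\min})$-fibered, and call its marked edges *horizontal*. Theorems A and B use only the constant family on $E=S\times D$.

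Let $\sigma:\Delta^m\to S$ have all its triangles thin, and let $\tau:\Delta^n\to D$ be arbitrary. The pullback $E_{\sigma\times\tau}$ is fibered for $\Delta^m\times\Delta^n_{\min}$, where all triangles of $\Delta^m$ are thin. In this pattern every triangle with marked first edge is thin. Therefore $E_{\sigma\times\tau}\to\Delta^m$ is a cocartesian fibration whose cocartesian edges are its horizontal edges. This gives two operations.

- Let $\rho$ be an $n$-simplex of $E_s$ over $\tau$, and let $e:s\to t$ be an edge. A *transport* $e_!\rho$ is the end of a homotopy $\Delta^1\times\Delta^n\to E$ over $e\times\tau$ that starts at $\rho$ and has horizontal components.
- Let $\rho$ be an edge or triangle of $E$ over $(\sigma,\tau)$, with $\sigma$ thin in the triangle case. View $\rho$ in $E_{\sigma\times\tau}$, over the diagonal. Moving it along cocartesian edges into the last fibre gives its *pushforward* $\rho_+$.

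Both are unique up to natural equivalence over $\tau$. A collection of simplices of the fibres is *stable* if it contains all transports of its members. Taking $e$ degenerate shows that a stable collection is closed under natural equivalence over $D$.

**Definition 3.1.** A *family of patterns* on $E$ consists of a pattern $\mathfrak P_s$ on each $E_s$, such that the marked edges and the thin triangles are both stable collections.

Its *total pattern* $\mathfrak E$ on $E$ has no cones. An edge $b$ is marked when $b_+$ is marked. A triangle $\rho$ is thin when it lies over a thin triangle of $S$ and $\rho_+$ is thin.

We let $\mathbf{Bun}(E,\mathfrak P_\bullet)\subset\mathbf{Fib}(\mathfrak E)$ be the full sub-(∞,2)-category on those $X$ for which every $X_s\to E_s$ is $\mathfrak P_s$-fibered.

For the constant family on $S\times D$, we have $\mathfrak E=S\times\mathfrak P_0$, and we recover $\mathbf{Bun}(S,\mathfrak P)$.

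Suppose that $p:X\to E$ is $\pi^*(S\times D_{\min})$-fibered. By Lemma 2.2, it is a fibration between $(S\times D_{\min})$-fibered objects. So transport and pushforward make sense in $X$, and the homotopies defining them lift through $p$.

**Lemma 3.2.** *In this situation, let $\rho$ be a triangle of $E$ over a thin triangle $\sigma$ of $S$, and let $u$ be an edge of $X$ over $\rho_{01}$. Lift the homotopy $\rho\Rightarrow\rho_+$ to a horizontal homotopy $u\Rightarrow u'$. Then $u$ is $\rho$-cocartesian if and only if $u'$ is $\rho_+$-cocartesian.*

*In particular, an edge $u$ is locally $p$-cocartesian if and only if $u_+$ is.*

*Proof.* Let $\tau$ be the image of $\rho$ in $D$. The map $X'=X_{\sigma\times\tau}\to E'=E_{\sigma\times\tau}$ is an isofibration preserving cocartesian edges over $\Delta^2$. The conditions are thus invariant under natural equivalence, and we may take the homotopy to be constant at $\rho(2)$.

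Write $u:x\to y$, and let $z$ lie over $\rho(2)$. Consider the square
$$\begin{array}{ccc}
\operatorname{Map}_{X'}(y,z)&\to&\operatorname{Map}_{X'}(x,z)\\
\downarrow&&\downarrow\\
\operatorname{Map}_{E'}(py,pz)&\to&\operatorname{Map}_{E'}(px,pz).
\end{array}$$
The edge $u$ is $\rho$-cocartesian exactly when, for all $z$, this square induces an equivalence between the homotopy fibres over $\rho_{12}$ and $\rho_{02}$.

Since $z$ lies in the last fibre, composition with the cocartesian components of the homotopies identifies this square with the corresponding square for $u'$. It identifies $\rho_{12}$ with $(\rho_+)_{12}$. This proves the first claim. For the second, take $\rho=\mathrm s_1(pu)$. ∎

The next result extends the recognition criterion of [A, §3].

**Proposition 3.3.** *An inner fibration $p:X\to E$ is $\mathfrak E$-fibered if and only if:*

- *(a) it is $\pi^*(S\times D_{\min})$-fibered;*
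- *(b) each $X_s\to E_s$ is $(\mathfrak P_s)_0$-fibered;*
- *(c) the marked edges of the fibres $X_s$ are stable.*

*A map over $E$ between such objects preserves marked edges if and only if it preserves horizontal edges and the marked edges of the fibres.*

*Proof.* Suppose that $X$ is $\mathfrak E$-fibered. A horizontal edge of $E$ has a degenerate pushforward, so it is marked in $\mathfrak E$. Next take a thin triangle of $\pi^*(S\times D_{\min})$ with horizontal first edge. It lies over some $(\sigma,\mathrm s_0d)$, and the first edge of its pushforward is an equivalence. The pushforward is therefore equivalent over $D$ to a degenerate triangle, so it is thin. This proves (a). Restriction to fibres gives (b).

For (c), let $v$ be marked in $X_s$. Let $v\Rightarrow v'$ be a transport square, with image $b\Rightarrow b'$ in $E$. Then $b'$ is marked. Let $\rho$ be the triangle of the latter square with first edge $b$. The square exhibits $\rho_+=\mathrm s_1b'$, so $\rho$ is thin and $v$ is $\rho$-cocartesian. By Lemma 3.2, $v'$ is locally cocartesian.

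Conversely, assume (a)–(c). A marked edge $b$ of $\mathfrak E$ is the long edge of a triangle whose first edge is horizontal and whose second edge is $b_+$. Starting at any vertex over the source, lift these two edges to marked edges using (a) and (b), and fill the inner horn. The resulting lift of $b$ has a locally cocartesian pushforward, so it is locally cocartesian by Lemma 3.2.

Now let $\rho$ be thin, lying over $\sigma$, and let $u$ be a locally cocartesian lift of its marked first edge. Then $u_+$ is marked in its fibre. The edge $u'$ of Lemma 3.2 is a transport of $u_+$ along $\sigma_{12}$, so it is marked by (c). By (b) it is $\rho_+$-cocartesian. Hence $u$ is $\rho$-cocartesian, and $X$ is $\mathfrak E$-fibered.

Finally, $u$ is marked exactly when $u_+$ is, and a map preserving horizontal edges preserves pushforwards. ∎

**Lemma 3.4.** *A map $f:X\to Y$ of $(S\times\mathfrak P_0)$-fibered objects is a weak equivalence if every $f_s$ is one.*

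*Proof.* Let $e$ and $d$ be edges of $S$ and $D$. Then $X_{e\times d}\to Y_{e\times d}$ is a map of cocartesian fibrations over $\Delta^1$ that is an equivalence on fibres. So it is an equivalence. Restrict it to the diagonal of $\Delta^1\times\Delta^1$ and apply (P4). ∎

## 4. The Quillen equivalence

### The model structure

Define $\mathsf B(S,\mathfrak P)$ as the left Bousfield localization of $\mathsf M(S\times\mathfrak P_0)$ at the maps $\{s\}\times j$, where $j$ runs over the generating $\mathfrak P$-anodyne maps. It exists because the model category is combinatorial and all objects are cofibrant.

A fibered object $X$ is local exactly when all the Kan fibrations $\operatorname{Map}^\sharp(j,X_s)$ are trivial. By (P1), this says that each $X_s$ is $\mathfrak P$-fibered. So the fibrant objects are the bundles.

Bundles are closed under cotensoring with any $K\in\mathsf V$, since $(X^K)_s=(X_s)^K$. Thus $K\times-$ preserves the new weak equivalences. Together with (P2) and two-out-of-three, this gives the pushout-product axiom. This proves Theorem A(1).

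Mapping into bundles also shows that $\{s\}\times-:\mathsf M(\mathfrak P)\to\mathsf B(S,\mathfrak P)$ preserves weak equivalences.

### The adjunction

By (S2), $\mathrm{Un}$ sends the constant functor at $K$ to $S^\sharp\times\mathrm{Un}_*K$. It also preserves products. Hence there is a natural map
$$K\times\mathrm{Un}F\xrightarrow{\ \eta\times1\ }\mathrm{Un}_*K\times\mathrm{Un}F\cong\mathrm{Un}(K\times F).\tag{2}$$
It is unital and associative, because $\eta$ is natural and $\mathrm{Un}_*$ preserves products. So $\mathrm{Un}$ is a $\mathsf V$-functor.

Put
$$h_s=\mathbb C(s,-),\qquad R_s=\mathrm{Un}(h_s),\qquad\iota_s=\eta(\mathrm{id}_s)\in(R_s)_s.$$
Then $R:\mathbb C^{\rm op}\to\mathsf M(S)$ is a $\mathsf V$-functor with fibrant values. It has two further properties.

**(R1)** *The map $\iota_s:\{s\}\to R_s$ is a trivial cofibration.* By (S2), its adjoint is the projection $h_s\times\mathrm{St}_*\Delta^0\to h_s$. This is a weak equivalence by (S3), so (S1) applies.

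**(R2)** *For each edge $e:s\to t$, there is a marked edge $\iota_s\to\eta(\phi e)$ of $R_s$ over $e$.* By naturality along $e:\Delta^1\to S$, it suffices to treat $S=\Delta^1$. In that case $R_0\to\Delta^1$ is a cocartesian fibration whose last fibre is a contractible Kan complex.

For $A\in\mathsf M(S)$, let $[A,-]$ be right adjoint to $A\times-:\mathsf M(\mathfrak P)\to\mathsf B(S,\mathfrak P)$. Define a $\mathsf V$-adjunction by
$$LF=\int^{s\in\mathbb C}R_s\times F(s),\qquad (NX)(s)=[R_s,X].$$

By (R1) and (P2), $\{s\}\times Y\to R_s\times Y$ is always a weak equivalence. So $R_s\times-$ preserves weak equivalences as well as cofibrations. Therefore $N$ is right Quillen.

For a bundle $X$, (R1) and (P2) also show that evaluation at $\iota_s$ is a trivial fibration
$$\mathrm{ev}_s:(NX)(s)\to X_s.\tag{3}$$
Evaluation on the edge in (R2) identifies $(NX)(\phi e)$ with transport along $e$. By (3) and Lemma 3.4, $N$ reflects weak equivalences between fibrant objects.

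### A fibrant replacement of $LF$

Suppose first that $\mathfrak P=D_{\min}$. A functor $F:\mathbb C\to\mathsf M(D_{\min})$ is a $\mathsf V$-valued functor with a map to the constant functor at $D^\flat$. Using $\eta$, set
$$UF=\mathrm{Un}F\times_{S^\sharp\times\mathrm{Un}_*(D^\flat)}(S^\sharp\times D^\flat).$$
The maps $R_s\times F(s)\to\mathrm{Un}(h_s\times F(s))\to\mathrm{Un}F$ obtained from (2) induce
$$\gamma:LF\to UF,\qquad\kappa_s=\gamma(\iota_s,-):F(s)\to(UF)_s.$$

For general $\mathfrak P$, let $F_{\min}$ be the pullback of $F$ along $D^\flat\to(D,M)$. This changes only the markings. On underlying simplicial sets, define $UF$, $\gamma$ and $\kappa_s$ using $F_{\min}$.

**Proposition 4.1.** *Let $F:\mathbb C\to\mathsf M(\mathfrak P)$ be projectively fibrant. Then $UF$ is a $\mathfrak P$-bundle, $\gamma$ preserves marked edges, and every $\kappa_s$ is a weak equivalence. If $F$ is also projectively cofibrant, then $\gamma$ is a weak equivalence.*

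*Proof.* Pullback of marked simplicial sets preserves colimits. It also takes a projective cell $h_s\times A\to h_s\times A'$, with $A\subset A'$ over $(D,M)$, to another map of this form. Hence pullback along any map to $(D,M)$ commutes with $L$ and preserves projectively cofibrant functors.

*Step 1: $\mathfrak P=\Delta^0_{\min}$.* Here $U=\mathrm{Un}$ and $\kappa_s=\eta$, so the first assertions follow from (S1) and (S3). By (3), the adjoint $F\to N\mathrm{Un}F$ of $\gamma$ is a weak equivalence for every fibrant $F$. Since $\mathrm{Un}$ is a right Quillen equivalence, so is $N$. Thus $\gamma$ is a weak equivalence when $F$ is also cofibrant.

*Step 2: $\mathfrak P=\Delta^n_{\min}$.* A triangle of $\Delta^n$ with degenerate first edge is degenerate. Lemma 2.2 therefore gives
$$\mathsf M(\Delta^n_{\min})=\mathsf V_{/(\Delta^n)^\flat},\qquad
\mathsf M(S\times\Delta^n_{\min})=\mathsf M(S)_{/S^\sharp\times(\Delta^n)^\flat}.$$
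It follows that $\mathrm{Un}F\to S^\sharp\times\mathrm{Un}_*((\Delta^n)^\flat)$ is a fibration between fibrant objects of $\mathsf M(S)$.

The object $UF$ is its pullback along a weak equivalence between fibrant objects. Thus $UF$ is a bundle, and $UF\to\mathrm{Un}F$ is a weak equivalence of fibrant objects of $\mathsf M(S)$. The remaining assertions follow from Step 1 by two-out-of-three.

*Step 3: $\mathfrak P=D_{\min}$.* For a map $K\to D$, let a subscript $K$ denote pullback along $K^\flat\to D^\flat$. We have
$$(LF)_K=L(F_K),\qquad(UF)_K=U(F_K),\tag{4}$$
compatibly with $\gamma$. The second identity holds because $\mathrm{Un}$ preserves pullbacks and $\eta$ is natural. By (P3), $F_K$ is fibrant.

Being $(S\times D_{\min})$-fibered can be checked over the simplices of $D$. So Step 2 shows that $UF$ is a bundle. Step 2 and (P4) show that each $\kappa_s$ is a weak equivalence.

Suppose that $F$ is also cofibrant. Consider the class of maps $K\to D$ for which $\gamma_K$ is a weak equivalence in $\mathsf M(S\times D_{\min})$. It contains all simplices, by Step 2 and (P3).

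Both $K\mapsto(LF)_K$ and $K\mapsto(UF)_K$ preserve colimits and monomorphisms, and all objects are cofibrant. The class is therefore closed under coproducts, pushouts along monomorphisms, and unions of increasing sequences. By induction on dimension it contains every finite-dimensional $K$. Taking the union of the skeleta shows that it contains $D$.

*Step 4: general $\mathfrak P$.* Put $X=UF$. By Step 3, $X$ is $(S\times D_{\min})$-fibered and each $\kappa_s$ is an equivalence of inner fibrations. By Lemma 2.1, each $X_s$ is $\mathfrak P$-fibered, and $\kappa_s$ is then a weak equivalence by (P4).

Let $e:s\to t$ be an edge. Applying $\gamma$ to the product of $F_{\min}(s)$ with the edge in (R2) gives a horizontal homotopy from $\kappa_s$ to $\kappa_tF(\phi e)$. Every marked edge of $X_s$ is equivalent over $D$ to $\kappa_s(v)$ for some marked $v$. Its transports are therefore equivalent to the marked edge $\kappa_tF(\phi e)(v)$. By Proposition 3.3, $X$ is a bundle.

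The underlying simplicial set of $[R_s,X]$ is the same for $\mathfrak P$ as for $D_{\min}$. So $\gamma$ has adjoints $F(s)\to[R_s,X]$ on underlying simplicial sets. Their composites with (3) are the maps $\kappa_s$. Trivial fibrations reflect marked edges, so the adjoints preserve marked edges. Hence $\gamma$ does too.

Finally, let $F$ be cofibrant and let $Z$ be a bundle. Consider the square
$$\begin{array}{ccc}
\operatorname{Map}^\sharp(UF,Z)&\to&\operatorname{Map}^\sharp(LF,Z)\\
\downarrow&&\downarrow\\
\operatorname{Map}^\sharp(U(F_{\min}),Z)&\to&\operatorname{Map}^\sharp(L(F_{\min}),Z).
\end{array}$$
The bottom map is an equivalence by Step 3 and (P3). The vertical maps are injective Kan fibrations, hence inclusions of unions of components.

Suppose that $f:U(F_{\min})\to Z$ is such that $f\gamma$ preserves the marked edges of $LF$. Then $f_s\kappa_s$ preserves marked edges, so $f_s$ does. As $f$ preserves horizontal edges, Proposition 3.3 shows that it preserves all marked edges of $UF$. The square is therefore cartesian, and its top map is an equivalence. ∎

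*Proof of Theorem A(2).* For fibrant and cofibrant $F$, Proposition 4.1 makes $\gamma:LF\to UF$ a fibrant replacement. The derived unit $F\to NUF$ is a weak equivalence, since its composites with (3) are the maps $\kappa_s$. As $N$ reflects weak equivalences between fibrant objects, $L\dashv N$ is a Quillen equivalence. It is enriched, so (S4) gives the equivalence of (∞,2)-categories. ∎

Write $\operatorname{Ho}(S,\mathbb X)$ for the set of equivalence classes of functors $S\to\mathbb X$. The assignment $F\mapsto UF$ gives a bijection
$$\operatorname{Ho}(S,\mathbf{Fib}(\mathfrak P))\cong\{\mathfrak P\text{-bundles over }S\}/\simeq.\tag{5}$$
It is natural in $S$ by (S2). By (P4), the relation on the right is equivalence of the underlying inner fibrations.

## 5. Comparison with Lurie's product pattern

We now prove Theorem A(3). If $\mathfrak P$ has no cones, there is nothing to prove. In general, every $(S\times\mathfrak P)$-fibered object is a bundle by (P3).

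Suppose that all triangles of $S$ are thin, and let $X$ be a bundle. The only generators in (P1) that need attention are the maps (1),
$$A=\partial\Delta^n\star K\ \subset\ A'=\Delta^n\star K.$$
They lie over maps $(f,g):A'\to S\times D$ such that, on $\{n\}\star K$, the map $f$ is constant and $g$ is a cone of $\mathfrak P$. We must extend any given map $A\to X$ to $A'$.

*Reduction to $S=\Delta^n$.* By pulling back, assume that $S=A'/(\{n\}\star K)$, with all triangles thin. The inclusion $\{n\}\subset\{n\}\star K$ is left anodyne. So
$$\Delta^n\cup(\{n\}\star K)\subset A'$$
is inner anodyne [HTT, 2.1.2.3], and hence so is its pushout $\Delta^n\to S$.

The retraction $r:S\to\Delta^n$ that collapses $K$ to $n$ is thus a categorical equivalence. By (5), $X$ is equivalent to the pullback of a bundle along $r$. By Lemma 2.1, we may assume that $S=\Delta^n$ and that $f$ collapses $K$ to $n$.

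*The extension.* Map $\Delta^1\times A'$ to $\Delta^n\times D$ using the homotopy from $f$ to the constant map $n$ and the constant homotopy of $g$. By (P2) and (P3), the given map extends from $\{0\}\times A$ to $(\Delta^1)^\sharp\times A$. Since $X_n$ is $\mathfrak P$-fibered, it extends further over $\{1\}\times A'$.

We extend over the remaining prisms $\Delta^1\times\Delta^k$ in order of dimension. Each belongs to a nondegenerate simplex $\rho$ of $A'$ outside $A$. Such a simplex has $k\geq1$, and its last vertex lies in $\{n\}\star K$. Attach the simplices
$$\big((0,0),\dots,(0,j),(1,j),\dots,(1,k)\big),\qquad j=0,\dots,k,$$
in this order. The $j$-th is attached along $\Lambda^{k+1}_{j+1}$, which is an inner horn for $j<k$.

For $j=k$, the simplex lies over the last degeneracy of $(f,g)\rho$. Its last edge is marked and lies over a degenerate edge, so it is an equivalence. Joyal's theorem on outer horns [HTT, 1.2.4.3] fills the horn in the ∞-category $X_{(f,g)\rho}$. The filler lies over the required simplex, because maps to $\Delta^k$ are determined by vertices.

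Restriction to $\{0\}\times A'$ solves the extension problem, since all marked edges of $A'$ lie in $A$. The two model structures thus have the same cofibrations and fibrant objects, so they agree.

*A counterexample in general.* Let $\mathfrak P$ be the commutative pattern on $\Delta^0$ with the single cone $(\Delta^0)^\triangleleft\to\Delta^0$. An equivalence is a limit cone on a one-point diagram, so $\mathbf{Fib}(\mathfrak P)=\mathbf{Cat}_\infty$.

Let $S=\Delta^2/\Delta^{\{1,2\}}$, with only degenerate triangles thin. It presents the free 2-cell. By Theorem A(2), bundles $X\to S$ classify arbitrary natural transformations $\alpha:(02)_!\Rightarrow(01)_!$.

In the product pattern $S\times\mathfrak P$, the maps (1) force every degenerate edge $\mathrm{id}_z$ of $X$ to be cartesian over $S$. Pulling back to $\Delta^2$, this makes
$$\alpha_x^*:\operatorname{Map}((01)_!x,z)\to\operatorname{Map}((02)_!x,z)$$
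an equivalence for all $x$ and $z$. So $\mathsf M(S\times\mathfrak P)$ sees only invertible $\alpha$, and it cannot replace $\mathsf B(S,\mathfrak P)$ in Theorem A(2). This completes the proof of Theorem A. ∎

## 6. Lax transformations

Let $Q$ be a scaled simplicial set. The Gray product $Q\otimes S$ has underlying simplicial set $Q\times S$. A triangle $(\lambda,\sigma)$ is thin when both components are thin and either $\lambda=\mathrm s_1a$ or $\sigma=\mathrm s_0e$ for some edge $a$ or $e$. This is a left Quillen bifunctor [GHL], and $\operatorname{Fun}^{\rm lax}(S,-)$ is the right adjoint of $-\otimes S$. We follow the conventions of [AGH, §2.2].

Form $Q\otimes_WS$ by also making $(\mathrm s_0a,\mathrm s_1e)$ thin for all edges $a$ of $Q$ and all $e\in W$. These triangles carry the naturality 2-cells over $W$. Hence, naturally in $Q$,
$$\operatorname{Ho}(Q,\operatorname{Fun}^W(S,\mathbb X))=\operatorname{Ho}(Q\otimes_WS,\mathbb X).\tag{6}$$
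Indeed, both sides are the subset of $\operatorname{Ho}(Q\otimes S,\mathbb X)$ on which these 2-cells become invertible.

Let $S_W$ be the pattern on $S$ with marked edges $W$, the given thin triangles, and no cones. Put $\mathfrak R=S_W\times\mathfrak P_0$. Then $\mathbf{Bun}^W(S,\mathfrak P)$ is the full sub-(∞,2)-category of $\mathbf{Fib}(\mathfrak R)$ on the $\mathfrak P$-bundles. The pattern $\mathfrak R$ need not be commutative even when $\mathfrak P$ is, so we use Theorem A in its full generality.

**Lemma 6.1.** *An inner fibration $X\to Q\times S\times D$ is a $\mathfrak P$-bundle over $Q\otimes_WS$ if and only if it is an $\mathfrak R$-bundle over $Q$ whose fibres $X_q$ are $\mathfrak P$-bundles over $S$.*

*Proof.* By inspection of the marked edges and thin triangles, either condition implies:

- (i) $X$ is $Q\times(S\times D)_{\min}$-fibered;
- (ii) every $X_q$ is a $\mathfrak P$-bundle over $S$.

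Assume (i) and (ii). By Proposition 3.3, the second condition of the lemma says that transport $a_!$ along each edge $a$ of $Q$ preserves $\mathfrak R$-marked edges. Such an edge over $(e,d)$ is exactly a composite of marked edges over $(e,\mathrm{id})$ and $(\mathrm{id},d)$, taken over the triangle $(\mathrm s_1e,\mathrm s_0d)$. So the second condition is equivalent to the following two.

- (iii) Each $a_!$ preserves locally cocartesian edges over $(e,\mathrm{id})$, for $e\in W$.
- (iv) Each $a_!$ preserves locally cocartesian edges over $(\mathrm{id},d)$, for $d\in M$.

We show that the first condition is also equivalent to (iii) and (iv).

*First, (i) and (ii) make $X$ fibered for $(Q\otimes S)\times D_{\min}$.* Consider an edge $(a,e,\mathrm{id})$ and a vertex over its source. Choose a locally cocartesian lift $u_1$ of $(a,\mathrm{id},\mathrm{id})$, followed by a locally cocartesian lift $u_2$ of $(\mathrm{id},e,\mathrm{id})$. Let $u$ be their composite over $(\mathrm s_1a,\mathrm s_0e,\mathrm{const})$.

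Let $\rho=(\mathrm s_1a,\sigma,\mathrm s_0d)$ have first edge $(a,e,\mathrm{id})$, with $\sigma$ thin and $d$ any edge. It is the face $023$ of the 3-simplex
$$(\mathrm s_1\mathrm s_1a,\ \mathrm s_0\sigma,\ \mathrm s_0\mathrm s_0d),$$
whose face $012$ is the triangle just used. By (i), $u_1$ is cocartesian for the face $013$. By (ii), $u_2$ is cocartesian for the face $123$. Composing the two equivalences of mapping spaces shows that $u$ is $\rho$-cocartesian.

Taking $\sigma=\mathrm s_1e$ and $d$ degenerate shows that $u$ is locally cocartesian. Every locally cocartesian lift with the same source is equivalent to $u$. The remaining thin triangles with marked first edge have the form $(\lambda,\mathrm s_0e',\mathrm s_0d)$, and (i) covers them.

*Second, the additional thin triangles impose exactly (iii).* Those with marked first edge are
$$\rho=(\mathrm s_0a,\mathrm s_1e,\mathrm s_0d),\qquad e\in W,$$
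with $d$ any edge. Apply Lemma 3.2 over the base $Q$. A lift $u$ of $\rho_{01}$ is $\rho$-cocartesian exactly when $a_!u$ is $(\mathrm s_1e,\mathrm s_0d)$-cocartesian. By (ii), this holds for all $d$ exactly when $a_!u$ is locally cocartesian.

*Third, stability imposes exactly (iv).* Transport along $(a,e)$ is $e_!a_!$, because $(\mathrm s_1a,\mathrm s_0e)$ is thin. By (ii), $e_!$ preserves the marked edges of the fibres. So condition (c) of Proposition 3.3 over $Q\otimes_WS$ is equivalent to (iv).

The fibres $X_{q,s}$ are $\mathfrak P$-fibered by (ii), so Proposition 3.3 finishes the proof. ∎

*Proof of Theorem B.* Apply in turn (5) for $\mathfrak R$, Lemma 6.1, (5) for $\mathfrak P$, and (6). This gives bijections, natural in $Q$,
$$\begin{aligned}
\operatorname{Ho}(Q,\mathbf{Bun}^W(S,\mathfrak P))
&\cong\{\mathfrak P\text{-bundles over }Q\otimes_WS\}/\simeq\\
&\cong\operatorname{Ho}(Q\otimes_WS,\mathbf{Fib}(\mathfrak P))\\
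&\cong\operatorname{Ho}(Q,\operatorname{Fun}^W(S,\mathbf{Fib}(\mathfrak P))).
\end{aligned}$$

Since the two targets are large, we must also allow large $Q$. Run the argument in a larger universe. The first set then corresponds to bundles for which every $X_q$ is equivalent to a small object. The last set corresponds to bundles for which every $X_{q,s}$ is. These conditions agree, by (5) for the small base $S$ in both universes.

The Yoneda lemma in the homotopy category of large (∞,2)-categories now gives the equivalence. ∎

The *$W$-lax limit* of $F$ represents maps from constant functors to $F$ in $\operatorname{Fun}^W$. The *$W$-lax colimit* corepresents maps from $F$ to constant functors.

**Corollary 6.2.** *Let $X$ be the bundle classified by $F:S\to\mathbf{Fib}(\mathfrak P)$.*

1. *The $W$-lax limit of $F$ is the object of sections $[(S,W),X]$.*
2. *Let $X_W$ be $X$ with only the locally cocartesian edges over $W\times M$ marked. The $W$-lax colimit of $F$ is a fibrant replacement of $X_W\to(D,M)$ in $\mathsf M(\mathfrak P)$.*

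*Proof.* We first check that $[A,X]$ is $\mathfrak P$-fibered for every $A\in\mathsf M(S)$. By Theorem A for $\Delta^0_{\min}$, the object $A$ is weakly equivalent to $LH$ for some projectively cofibrant $H:\mathbb C\to\mathsf V$. The functor $Y\mapsto LH\times Y=L(H\times Y)$ is left Quillen. By (P2), so is $A\times-$, which proves the claim.

By (4) and the naturality of (5), Theorem B identifies the constant diagram functor with $Y\mapsto S\times Y$. There are isomorphisms of mapping objects, $\mathsf V$-natural in $Y$,
$$\operatorname{Map}_{\mathbf{Bun}^W}(S\times Y,X)\cong\operatorname{Map}_D(Y,[(S,W),X]),$$
$$\operatorname{Map}_{\mathbf{Bun}^W}(X,S\times Y)\cong\operatorname{Map}_D(X_W,Y).$$
These are the required universal properties. ∎

When $\mathfrak P$ is commutative, all triangles of $S$ are thin and $W$ contains all edges, these are the limit and colimit formulas of [A, §6].

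## 7. Varying patterns

*Proof of Theorem C.* By Lemma 2.2, $\mathbf{Fib}(\pi^*(S\times D_{\min}))$ is the $\mathsf V$-category of fibrations over the fibrant object $E$. Its mapping objects are fibres of the fibrations $\operatorname{Map}(X,X')\to\operatorname{Map}(X,E)$, and every map to $E$ can be replaced by a fibration. So it presents the slice (∞,2)-category over $E$. Theorem A gives
$$\mathbf{Fib}(\pi^*(S\times D_{\min}))\simeq\mathbf{Bun}(S,D_{\min})_{/E}\simeq\operatorname{Fun}(S,\mathbf{Fib}(D_{\min}))_{/G}.$$

By Proposition 3.3, $\mathbf{Bun}(E,\mathfrak P_\bullet)$ is a locally full sub-(∞,2)-category of the left side. Its objects are those $X$ whose fibres are $\mathfrak P_s$-fibered and whose transports preserve the marked edges of the fibres. Its morphisms are the maps preserving those edges.

These conditions are invariant under equivalence, by Lemma 2.1 and (P4). By (3) and (R2), the displayed equivalence takes fibres to values and transport along $e$ to $F(e)$. It therefore takes these conditions to the ones stated in Theorem C. ∎
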